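# Hermitian forms over operator systems: sharp connectivity and comparison with the C\*-envelope

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $E\subseteq M_n(\mathbb C)$ be an operator system, $n\ge2$, and put $N=nm$. Write $\mathcal H(E,m)$ for the space of invertible hermitian elements of $M_m(E)$, and $\mathcal H_q(E,m)$ for those with $q$ negative eigenvalues. We study the inclusions
$$\iota_q:\mathcal H_q(E,m)\longrightarrow \mathcal H_q(M_n,m)\simeq \mathrm{Gr}_q(\mathbb C^N).$$
A map is *$d$-connected* if it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$. Grassmannians are simply connected, so $\iota_q$ is 1-connected exactly when $\mathcal H_q(E,m)$ is nonempty and connected. For $q=0,N$ both spaces are convex.

### Known results

Van Suijlekom [3] defined the invariant $\mathcal V_0(E,m)=\pi_0\mathcal H(E,m)$ and groups $K_0(E)$, $K_1(E)$. His Theorems 3.1 and 5.1 in [1] say that $\iota_q$ is 1-connected for the Toeplitz system and for the system of a connected graph. He obtains $K_0(E)\cong K_0(C^*_{\rm env}(E))$ for the Toeplitz, graph and Fejér–Riesz systems. In [2] he computes the homotopy groups for $2\times2$ Toeplitz matrices with $m=1$, and leaves higher homotopy groups in general to future work.

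For scalar Toeplitz matrices ($m=1$), the topology is described by the work of Brockett [4] and Segal [5] on real rational functions. For an irreducible hermitian pencil evaluated on sufficiently large matrices, Klep and Volčič [6] prove that simple eigenvalues occur. Helton, Klep and Volčič [7] prove that the determinant is then irreducible, with a size bound exponential in $n$. These two results do not determine the components of $\mathcal H(E,m)$.

### New results

We first find the exact connectivity in both theorems of [1].

**Theorem A.** Let $E$ be the system of $n\times n$ Toeplitz matrices. For all $m\ge1$ and $0<q<N$, the map $\iota_q$ is $(2m-1)$-connected and is not $2m$-connected.

The case $m=1$ also follows from [4, 5]. For $1\le i\le 2\min(m-1,q,N-q)$, the theorem gives $\pi_i\mathcal H_q(E,m)=\mathbb Z$ for even $i$ and $0$ for odd $i$.

For a graph $G$ and a set of vertices $C$, let $c(G-C)$ be the number of components left after deleting $C$. Put
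$$\gamma_m(G)=\min_{C:\ c(G-C)\ge2}\ \max\{\,m|C|,\ 2m|C|+2-c(G-C)\,\},$$
with $\gamma_m(G)=\infty$ for complete graphs.

**Theorem B.** Let $E$ be the operator system of a connected, non-complete graph $G$. Then $\mathcal H(E,m)\to\mathcal H(M_n,m)$ is $\gamma_m(G)$-connected and is not $(\gamma_m(G)+1)$-connected.

Next we drop all special structure. Call $E$ *irreducible* if it has no invariant subspace other than $0$ and $\mathbb C^n$. Every operator system with C\*-envelope $M_n$ has this form. Call $E$ *transitive* if $Ev=\mathbb C^n$ for every $v\neq0$.

**Theorem C.** Let $E\subseteq M_n$ be irreducible and $0\le q\le N$.

1. The map $\iota_q$ is $d$-connected whenever $m\ge 2nd+(n+1)^2/4$.
2. It is 1-connected whenever $m\ge2n$. Thus $\mathcal V_0(E,m)\cong\{-N,-N+2,\dots,N\}$ for these $m$.
3. If $E$ is transitive, it is 1-connected for every $m\ge1$.

For each $n\ge4$ there is an irreducible $E$ for which the conclusion of (2) fails for every $m\le n-3$.

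So the best universal threshold in (2) lies between $n-2$ and $2n$. I do not claim that the bound in (1) is optimal.

Part (3) covers $E=PC(M)P$ whenever $P$ projects onto a finite-dimensional space of real-analytic functions on a compact connected analytic manifold $M$. Indeed, $g\perp Ef$ forces $f\bar g=0$. This includes multilevel Toeplitz matrices and the Peter–Weyl and Laplace truncations studied in [8].

The last result holds in any dimension.

**Theorem D.** For every unital operator system $E$, the natural maps $K_p(E)\to K_p(C^*_{\rm env}(E))$, $p=0,1$, are isomorphisms.

## 2. Conventions and standard facts

Hermitian forms are antilinear in the first variable. For a real linear space $L$ of such forms, $L^\times$ is the set of nondegenerate ones. Dimensions are real unless stated otherwise.

**(F1)** If $D$ is a closed semialgebraic subset of codimension at least $c$ in a semialgebraic manifold $X$, then $X\setminus D\to X$ is $(c-1)$-connected. This is general position.

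**(F2)** Suppose also that $X$ is open in a real vector space. Suppose $D$ contains a set $D_0$ of codimension exactly $c$ that is cut out in $X$ by polynomial equations. Then $H_c(X,X\setminus D;\mathbb Z/2)\ne0$.

Indeed, $D_0$ has a nonzero mod 2 fundamental class in Borel–Moore homology [10]. It remains nonzero in $D$ because $\dim D=\dim D_0$, and duality applies.

**(F3)** The hermitian forms of nullity $j$ form a submanifold of codimension $j^2$. Its tangent space at $x$ consists of the forms whose restriction to $\ker x$ is zero.

**(F4)** Let $Z$ be a constructible subset of the complexification of a real vector space $L$. Then the codimension of $Z\cap L$ in $L$ is at least the complex codimension of $Z$.

## 3. Moving one basis vector

Let $V=V'\oplus\mathbb Ce$. Let $\epsilon(v)$ be the coefficient of $e$ in $v$, and let $x'$ denote the restriction of a form $x$ to $V'$. Take real subspaces $B\subseteq\mathrm{Herm}(V')$ and $Y\subseteq V'$, and a real bilinear map $\theta:B\times Y\to\mathbb R$. Put
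$$L'=\{x:x'\in B\},\qquad L=\{x\in L':\operatorname{Re}x(u,e)=\theta(x',u)\text{ for all }u\in Y\}.$$
For nondegenerate $x$ define $w_x$ by $x(w_x,\cdot)=\epsilon$. Then $w_x\in V'$ if and only if $x'$ is degenerate, and in that case $\ker x'=\mathbb Cw_x$. Set
$$D=\{x\in L'^\times:w_x\in Y,\ \theta(x',w_x)\le0\},\qquad D_0=\{x\in D:\theta(x',w_x)=0\}.$$
The set $D$ is closed in $L'^\times$, and $D_0$ is cut out by polynomial equations.

**Lemma 1.** The space $L^\times$ is contained in $L'^\times\setminus D$, and the inclusion is a homotopy equivalence.

*Proof.* The sets
$$A_x=\{f\in V:\operatorname{Re}x(u,f)=\theta(x',u)\text{ for all }u\in Y\}$$
form an affine bundle over $L'^\times$, and $x\in L$ if and only if $e\in A_x$.

The function $\operatorname{Re}\epsilon=\operatorname{Re}x(w_x,\cdot)$ is nonconstant on $A_x$ if $w_x\notin Y$. Otherwise it equals $\theta(x',w_x)$ there. Hence $U=L'^\times\setminus D$ is exactly the set where the convex set $A_x\cap\{\operatorname{Re}\epsilon>0\}$ is nonempty. In particular $L^\times\subseteq U$. A partition of unity gives a continuous choice $f=f(x)$ in this convex set over $U$.

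For $0\le t\le1$, let $g_t$ be the identity on $V'$ and send $e$ to $(1-t)e+tf$. This map is invertible. Put $x_t=x(g_t\cdot,g_t\cdot)$, so that $A_{x_t}=g_t^{-1}A_x$. With $\lambda=\epsilon(f)$, the number
$$\epsilon(g_t^{-1}f)=\lambda/(1-t+t\lambda)$$
has positive real part. So $x_t\in U$. We have $x_0=x$ and $x_1\in L$. If $x\in L$, then $g_te\in A_x$, so $x_t\in L$ for all $t$. ∎

## 4. Proof of Theorem A

### Reduction to Hankel forms

Block Toeplitz forms are the forms on $\mathbb C^m[z]_{<n}$ with $x(zu,zv)=x(u,v)$ for $\deg u,\deg v\le n-2$. Apply the isomorphism
$$u\mapsto(t+\mathrm i)^{n-1}u\Big(\frac{t-\mathrm i}{t+\mathrm i}\Big)$$
onto $V=\mathbb C^m[t]_{<n}$. The condition becomes $x((t-\mathrm i)u,(t-\mathrm i)v)=x((t+\mathrm i)u,(t+\mathrm i)v)$, that is, $x(tu,v)=x(u,tv)$.

Order the monomial basis $e_1,\dots,e_N$ so that $te_k=e_{k+m}$. Put $V_k=\operatorname{span}(e_1,\dots,e_k)$. A vector in $V_k\setminus V_{k-1}$ has *order* $k$, and it is *monic* if its $e_k$-coefficient is 1. For $m\le j\le N$ let
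$$L_j=\{x:x(tu,v)=x(u,tv)\text{ for all }u,v\in V_{j-m}\}.$$
Then $L_m$ is the space of all forms and $L_N$ is the Toeplitz space.

Fix $j>m$ and put $l=j-m$. Lemma 1 applies to $L=L_j\subseteq L'=L_{j-1}$, with $e=e_j$, with $V'$ spanned by the other basis vectors, and with
$$Y=V_{l-1}\oplus\mathrm i\mathbb Re_l,\qquad \theta(x',u+\mathrm i\tau e_l)=\operatorname{Re}x'(tu,e_l)\quad(u\in V_{l-1}).$$
The equations defining $B$ involve only the restriction to $V_{j-1}$.

### Connectivity

We claim that
$$\operatorname{codim}D\ge2(N-l).\tag{1}$$
If $x\in D$, then $\ker x'$ is spanned by a monic vector $u$ of order $l-a$ for some $a\ge0$. Write $u=hu_0$, where $h\in\mathbb R[t]$ is the monic greatest common divisor of the real and imaginary parts of the entries of $u$. Let $\delta=\deg h$. For fixed $a$ and $\delta$, such vectors $u$ form a set of dimension at most
$$\delta+2(l-a-m\delta-1).$$

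Fix $u$. The cokernel of the real linear map $x'\mapsto x'(\cdot,u)$ on $B$ is dual to
$$W=\{v\in V':x'(v,u)\in\mathbb R\text{ for all }x'\in B\}.$$
Entries involving $e_k$ with $k>j$ are unconstrained, so $W\subseteq V_{j-1}$.

For real $\tau$ and hermitian $X$, the form $(v_1,v_2)\mapsto v_1(\tau)^*Xv_2(\tau)$ belongs to $B$. So for $v\in W$ the matrix $u(\tau)v(\tau)^*$ is hermitian for every real $\tau$. Hence $v=\rho u_0$ for a real rational function $\rho$, and Bézout's identity shows that $\rho$ is a polynomial. Comparing orders gives
$$\deg\rho\le\delta+\lfloor(m+a-1)/m\rfloor\le\delta+a.$$
Thus $x'(\cdot,u)=0$ imposes at least $2(N-1)-(1+\delta+a)$ conditions. Subtracting the number of parameters for $u$ leaves codimension at least
$$2(N-l)-1+a+2(m-1)\delta .$$
This suffices if $a\ge1$. If $a=0$, then $w_x\in Y$ also forces $\operatorname{Re}x(u,e)=0$. This is one more independent condition, because $x(\cdot,e)$ is unconstrained in $L'$. This proves (1).

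By Lemma 1 and (F1), $L_j^\times\to L_{j-1}^\times$ is $(2(N-j+m)-1)$-connected. Therefore $L_N^\times\to L_m^\times$ is $(2m-1)$-connected, and $L_{N-1}^\times\to L_m^\times$ is $(2m+1)$-connected.

### Sharpness

Take $j=N$. We show that $D_0$ has codimension exactly $2m$ among the forms of negative index $q$. Let $u$ be monic of order $l=N-m$, subject to the following condition.

* If $m\ge2$, require that $u$ has no complex zero. These $u$ form a set of dimension $2(l-1)$.
* If $m=1$, require that $u$ has $n-2$ distinct real roots. These $u$ form a set of dimension $n-2$.

Let $P_u=\{x\in L':x'(\cdot,u)=0,\ \operatorname{Re}x(u,e)=0\}$. Its codimension is at most $2N-2$, since $x'(u,u)$ is real. For $m=1$ it is at most $n$, since $x'$ is then a real matrix.

Consider the functionals $v\mapsto\xi^*v(\tau)$ on $V'$, where $\tau\in\mathbb R$ and $\xi\perp u(\tau)$. A vector in their common kernel is a polynomial multiple of $u$, hence a scalar multiple by order. So we may choose $N-2$ independent ones $\ell_k$.

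Put $x'=\sum\pm|\ell_k|^2\in B$, with $q-1$ minus signs, and extend it so that $x(u,e)=\mathrm i$. The vectors $u,e$ span a hyperbolic plane, so $x$ is nondegenerate of negative index $q$. Such forms therefore fill a nonempty open subset of $P_u$.

Next, $P_u^\times\subseteq D_0$. For $x\in P_u^\times$ we have $w_x\in\mathrm i\mathbb Ru\subseteq Y$. Choose $\tilde x\in L_N$ with restriction $x'$. Since $tu-e\in V'$, the number $\tilde x(u,e)=\tilde x(u,tu)$ is real. Hence $\theta(x',w_x)=\operatorname{Re}\tilde x(w_x,e)=0$.

Since $x$ determines $u$, the part of $D_0$ of index $q$ has codimension at most $2N-2-2(l-1)=2m$ if $m\ge2$. If $m=1$ it has codimension at most $n-(n-2)=2$.

Restrict all spaces to index $q$. By (1), (F2) and Lemma 1,
$$H_{2m}(L_{N-1}^\times,L_N^\times;\mathbb Z/2)\ne0.$$
This group injects into $H_{2m}(L_m^\times,L_N^\times;\mathbb Z/2)$, because $L_{N-1}^\times\to L_m^\times$ is $(2m+1)$-connected. So $\iota_q$ is not $2m$-connected. ∎

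## 5. Proof of Theorem B

As in [1], $M_m(E)$ is the system of the graph $\tilde G$ obtained by replacing each vertex by an $m$-clique. The number of components left by deleting vertices of $\tilde G$ depends only on which of these cliques are deleted entirely. Hence $\gamma_1(\tilde G)=\gamma_m(G)$, and we may assume $m=1$.

Write $\gamma=\gamma_1$. Let $X_G$ be the space of nondegenerate forms supported on $G$, and $X$ the space of all nondegenerate forms.

**Connectivity.** For a vertex $j$, let $G^j$ be $G$ with $j$ joined to all other vertices. Apply Lemma 1 with $e=e_j$, $\theta=0$, and $Y$ the complex span of the other vertices not adjacent to $j$. It gives $X_G\simeq X_{G^j}\setminus D(G,j)$, and here $D=D_0$.

Let $x\in D(G,j)$. Let $A$ be the support of $u=w_x$, let $k$ be the number of components of $A$, and let $\partial A$ be its set of outside neighbours. Put $b=|\partial A|$. We have two bounds on $k$.

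* Since $j\notin A\cup\partial A$, we have $k\le c(G-\partial A)-1$.
* The matrix $x'$ maps the restrictions of $u$ to the $k$ components into $\mathbb C^{\partial A}$. Its kernel is a line, so $k\le b+1$.

For fixed $u$, the number $x'(v,u)$ is real for all $x'\in B$ exactly when $v$ vanishes on $\partial A$ and is a real multiple of $u$ on each component of $A$. So $x'(\cdot,u)=0$ imposes exactly $2|A|+2b-k$ conditions. The line $\mathbb Cu$ has $2|A|-2$ parameters. This part of $D(G,j)$ therefore has codimension at least
$$2b+2-k\ \ge\ \max\{b+1,\ 2b+3-c(G-\partial A)\}\ \ge\ \gamma(G)+1.\tag{2}$$

If $G_1$ is $G$ with one more edge at $j$, then $G_1^j=G^j$ and $D(G_1,j)\subseteq D(G,j)$. By (F1), $X_G\to X_{G_1}$ is $\gamma(G)$-connected. Adding edges does not decrease $\gamma$. Hence $X_G\to X_F$ is $\gamma(G)$-connected for every graph $F\supseteq G$ on the same vertices, including the complete graph.

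**Sharpness.** Let $C$ attain $g=\gamma(G)$. Put $b=|C|$ and $c=\min(c(G-C),b+2)$, so that $g=2b+2-c$. Add edges to obtain a graph $F$ in which each vertex of $C$ is adjacent to all others and $F-C$ is a disjoint union of $c$ cliques.

Take $j$ in one of these cliques, and let $A_1,\dots,A_k$ be the others, so $k=c-1$. Let $u=u_1+\dots+u_k$, where $u_i$ has support $A_i$. Choose standard basis vectors $z_1,\dots,z_{k-1}$ from $C$, and set
$$x(z_h,u_i)=\delta_{hi}-\delta_{ki},\qquad x(e_j,u_i)=\delta_{ki}.$$
Make $\operatorname{span}(u_i)$ and $\operatorname{span}(z_h,e_j)$ isotropic. Complete these vectors to a basis within each clique and within $C$. Declare the added vectors orthonormal and orthogonal to the previous ones.

Then $x\in X_{F^j}$ and $\ker x'=\mathbb Cu$. Every $u$ with this support thus occurs, so the count leading to (2) is exact for it. Hence $D(F,j)$ has codimension exactly $2b+2-k=g+1$. By (F2), with mod 2 coefficients, $H_{g+1}(X_{F^j},X_F)\ne0$.

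A separating set of $F^j$ contains $C\cup\{j\}$ and leaves at most $c$ components. So $\gamma(F^j)\ge g+2$, and therefore $H_{g+1}(X,X_F)\ne0$. Finally $H_g(X_F,X_G)=0$, so $H_{g+1}(X,X_G)$ surjects onto this group. ∎

## 6. Proof of Theorem C

### 6.1 Free subspaces

Let $V=M_{n,m}(\mathbb C)$ with the trace inner product. Then $\mathcal E=M_m(E)$ is the span of the maps $v\mapsto avX$, with $a\in E$ and $X\in M_m$. Let $L$ be its self-adjoint part, viewed also as a space of forms.

Call a subspace $K\subseteq V$ of complex dimension $k$ *free* if stacking a basis of $K$ gives a $kn\times m$ matrix of rank $kn$. Freeness is an open condition and passes to subspaces.

The group $GL_m$ acts on $V$ from the right and preserves $L$ by congruence. It is transitive on bases of free subspaces of a given dimension. So we may put a free $K$ in the standard form
$$v=(v_1,\dots,v_k,v'),\qquad K=\{(\lambda_11_n,\dots,\lambda_k1_n,0)\},$$
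where $v_i\in M_n$, $v'\in M_{n,m'}$ and $m'=m-nk$. Let $L_K=\{x\in L:xK=0\}$. Its complexification is $\mathcal E_K=\{x\in\mathcal E:xK=x^*K=0\}$.

**Lemma 2.** Let $K\subseteq K'$ be free.

(a) Some positive semidefinite $x\in L$ has kernel $K$.

(b) The restriction map $L_K\to\mathrm{Herm}(K'/K)$ is onto.

*Proof.* (a) By taking direct sums, it suffices to treat $k=1$, $m=n$. We use the Perron–Frobenius argument for positive maps (cf. [11]). Let $(a_i)$ be a hermitian basis of $E$. Let $\lambda$ be the top eigenvalue of the self-adjoint map $\Phi(v)=\sum a_iva_i$. Its eigenspace is closed under adjoints.

If $v=v_+-v_-$ is a hermitian eigenvector for $\lambda$, then
$$\langle|v|,\Phi|v|\rangle=\langle v,\Phi v\rangle+4\langle v_+,\Phi v_-\rangle\ge\langle v,\Phi v\rangle .$$
So $v_\pm$ lie in the eigenspace. Their ranges are then $E$-invariant, and so $v$ is definite.

A real space of hermitian matrices whose nonzero elements are all definite has dimension at most one. Hence the kernel of $\lambda-\Phi\ge0$ is spanned by an invertible matrix. Move it to $1_n$ using $GL_n$.

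(b) Put $K\subseteq K'$ in standard form, and use the maps $v\mapsto vX$ with $X=0\oplus(h\otimes1_n)\oplus0$ and $h$ hermitian. ∎

For free $K$, define
$$\mathbf B_K=\{x\in\mathcal E_K:xv=0\text{ for some }v\text{ with }K+\mathbb Cv\text{ not free}\},\qquad B_K=\mathbf B_K\cap L_K.$$
The set $\mathbf B_K$ is constructible.

**Lemma 3.** If $\sigma=m-2nk-(n+1)^2/4\ge0$, then $B_K$ has codimension at least $\sigma+2$ in $L_K$.

*Proof.* By (F4) it suffices to treat $\mathbf B_K$. Dimensions in this proof are complex. Non-freeness of $K+\mathbb Cv$ means that $v\notin K$ and that $R=\operatorname{ran}v'$ has dimension $r<n$. Put
$$Q=ER+\sum_{i,\ a\in E}\operatorname{ran}[a,v_i],\qquad\dim Q=r+s .$$
Irreducibility gives $s\ge1$: if $r>0$ then $ER\ne R$, and if $r=0$ then some $v_i$ is not scalar.

*Parameters.* The pairs $(R,Q)$ have at most $s(n-s)+r(n-r-s)$ parameters. Given $R$, the matrix $v'$ has $rm'$ parameters.

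Each $v_i$ lies in $\{b:\operatorname{ran}[a,b]\subseteq Q\text{ for all }a\in E\}$. The map $b\mapsto P_Qb$ is injective on this space. Indeed, $P_Qb=0$ gives $ba=(1-P_Q)ab$, so $\ker b$ is invariant. It is nonzero because $Q\neq0$, and so $b=0$. Thus the $v_i$ have at most $kn(r+s)$ parameters in total.

*Conditions.* We claim that
$$\dim\mathcal E_Kv\ge m'(r+s)+knr.$$
The space $\mathcal E_K$ contains the maps sending $v$ to $av'X$, or to $[a,v_i]X$, placed in the last slot. Their values span all matrices in that slot with range in $Q$.

It also contains the maps sending $v$ to $[a,v'X]$, placed in slot $i$. These values are traceless, hence orthogonal to $K$. So it remains to show that the commutators $[a,\rho]$, with $\rho\in M_n$ and $\operatorname{ran}\rho\subseteq R$, span a space of dimension at least $nr$.

Suppose $\operatorname{ran}w\subseteq R$ and $w$ is orthogonal to all these commutators. Then $[w^*,a]P_R=0$, so $aw^*=w^*aP_R$. Hence $\operatorname{ran}w^*$ is invariant and has dimension at most $r<n$. So $w=0$, which proves the claim.

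Subtracting parameters from conditions, and allowing for the scaling of $v$, we obtain codimension at least
$$s(m-2nk-n+s)-r(n-r-s)+1.$$
Since $m-2nk\ge n$ and $s\geq1$, this is at least $(m-2nk-n+1)-(n-1)^2/4+1=\sigma+2$. ∎

### 6.2 Proof of part (1)

We use the stratification by eigenvalue multiplicity, which goes back to von Neumann–Wigner and Arnold (see [9]).

For free $K$ of dimension $k$, put $M_K=\mathrm{Herm}(V/K)\supseteq L_K$. Let $M_{K,q}$ and $L_{K,q}$ denote the forms in these spaces that are nondegenerate on $V/K$ and have negative index $q$. We prove the following by induction on $d\ge0$:

$(*)$ *If $m\ge2n(k+d)+(n+1)^2/4$, then $H_i(M_{K,q},L_{K,q};\mathbb Z)=0$ for all $i\le d$ and all $q$.*

**Step 1. The closed set $\mathcal N=\{x\in L_K:\ker x\text{ is not free}\}$ has codimension at least $d+2$.** Here kernels are taken in $V$.

Consider pairs $(K',x)$ with $K'\supseteq K$ free, $\dim_{\mathbb C}K'/K=j$ and $x\in L_{K'}$. They form a homogeneous vector bundle. The open subset where $\ker x=K'$ is nonempty by Lemma 2(a). By Lemma 2(b) and (F3), it projects bijectively onto a submanifold of $L_K$ of codimension $j^2$. So the bundle has dimension $\dim L_K-j^2$.

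Given $x\in\mathcal N$, choose a maximal free $K'$ with $K\subseteq K'\subseteq\ker x$. Then $x\in B_{K'}$. Consequently
$$\operatorname{codim}\mathcal N\ge\min_{j\ge0}\big(j^2+\operatorname{codim}_{L_{K'}}B_{K'}\big).$$
For $j\le d$, Lemma 3 bounds the bracket below by $j^2+2n(d-j)+2\ge d+2$. For $j>d$, Lemma 2(a) bounds it below by $j^2+1\ge d+2$.

**Step 2. Stratification.** Use Lemma 2(a) to choose $x_0\in L_K$ positive definite on $V/K$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues relative to $x_0$. For the two extreme values of $q$, both spaces in $(*)$ are nonempty and convex.

For the other values, put $\Gamma=\{x\in M_K:\lambda_q<\lambda_{q+1}\}$. The homotopy
$$x\mapsto x-\tfrac t2(\lambda_q+\lambda_{q+1})x_0\tag{3}$$
shows that $(M_{K,q},L_{K,q})\simeq(\Gamma,\Gamma\cap L_K)$.

For $j\ge2$ let $\Sigma_j$ be the set where $\lambda_q=\lambda_{q+1}$ has multiplicity $j$. Let $Z_{a,j}\subseteq M_K$ be the forms of negative index $a$ and nullity $j$. Then
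$$\Sigma_j\cong\mathbb R\times\bigsqcup_{a<q<a+j}Z_{a,j}.$$
The set $\Sigma_j$ is a closed submanifold of codimension $j^2-1$ in the open set $M^j=\Gamma\cup\Sigma_2\cup\dots\cup\Sigma_j$. Its normal space consists of the traceless hermitian forms on the eigenspace. The normal bundle is orientable because $U(j)$ is connected. Put $M^1=\Gamma$.

Let $L^\circ$ be $L_K$ with the closed set $\{x\notin\Gamma:x-\lambda_q(x)x_0\in\mathcal N\}$ removed. That set has codimension at least $d+1$, so by (F1)
$$H_i(M_K,L^\circ)=0\qquad(i\le d).\tag{4}$$
By Lemma 2(b), $L^\circ$ is transverse to every $\Sigma_j$.

**Step 3. We have $H_i(\Sigma_j,\Sigma_j\cap L^\circ)=0$ for $i\le d':=d+2-j^2$.**

We may assume $d'\ge0$, so $j\le d$. Taking kernels fibres $Z_{a,j}$ over the Grassmannian of subspaces $K'/K$. The non-free $K'$ have codimension $2(m-n(k+j)+1)>d$. By (F1) we may discard the part of $Z_{a,j}$ above them.

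The pointwise stabilizer of $K$ in $GL_m$ acts transitively on the free $K'$. Above them, $(Z_{a,j},Z_{a,j}\cap L_K)$ is therefore a locally trivial bundle of pairs with fibre $(M_{K',a},L_{K',a})$.

Since $j\ge2$, we have $d'<d$ and $(k+j)+d'\le k+d$. By induction the fibre pair has no homology in degrees at most $d'$. The relative Serre spectral sequence gives the assertion.

**Step 4. Conclusion.** The Thom isomorphism is natural under transverse maps. By Step 3, the map
$$H_i(M^j\cap L^\circ,M^{j-1}\cap L^\circ)\to H_i(M^j,M^{j-1})$$
is thus bijective for $i\le d$ and onto for $i=d+1$.

Put $C^j=C_*(M^j,M^j\cap L^\circ)$. The preceding statement says that $C^j/C^{j-1}$ has no homology in degrees at most $d+1$. So $H_i(C^{j-1})\to H_i(C^j)$ is injective for $i\le d$. Hence $H_i(\Gamma,\Gamma\cap L_K)$ injects into the group (4), which proves $(*)$.

Now take $K=0$. For $d\le1$, $(*)$ is already the assertion of (1). For $d\ge2$, the set $L\setminus\Gamma$ has codimension at least 3 by Step 2. So $\mathcal H_q(E,m)$ is simply connected, and the relative Hurewicz theorem finishes the proof. ∎

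### 6.3 A linear bound

For part (2) we need to remove the quadratic term from Lemma 3 when $K=0$.

Call a unital $*$-preserving linear map $\varphi:E\to M_\nu$ *exceptional* if its range is irreducible and every $x\in M_\nu(E)$ with $\varphi^{(\nu)}(x)$ singular is itself singular.

**Lemma 4.** For each $\nu$ there are finitely many exceptional maps up to unitary equivalence.

*Proof.* The hypersurface $\{\det\varphi^{(\nu)}(x)=0\}$ in $M_\nu(E)$ is a union of irreducible components of $\{\det x=0\}$. So there are finitely many possibilities for it. We show that it determines $\varphi$ up to unitary equivalence.

Suppose $\varphi$ and $\psi$ give the same hypersurface. By unitality, $\varphi^{(\nu)}(x)$ and $\psi^{(\nu)}(x)$ have the same least eigenvalue $\lambda(x)$ for every hermitian $x$.

Lemma 2(a), applied to $\varphi(E)$, gives a hermitian $x_0$ with $\varphi^{(\nu)}(x_0)\ge0$ and kernel $\mathbb C1_\nu$. Since this eigenvalue is simple, $\lambda$ is differentiable at $x_0$. Take a unit vector $w\in\ker\psi^{(\nu)}(x_0)$. The two linear functionals
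$$\langle w,\psi^{(\nu)}(x)w\rangle\quad\text{and}\quad\nu^{-1}\langle1_\nu,\varphi^{(\nu)}(x)1_\nu\rangle$$
majorize $\lambda$ and agree with it at $x_0$. Both therefore equal its derivative there.

It follows that $w^*\psi(a)w=\varphi(a)/\nu$ for all $a\in E$. Taking $a=1$ shows that $\sqrt\nu\,w$ is unitary. ∎

**Lemma 5.** If $m\ge2n$, then $B_0$ has codimension at least 3 in $L$.

*Proof.* Let $\mathbf Z\subseteq\mathcal E$ be the set of $x$ for which $\ker\varphi^{(m)}(x)$ contains a free plane in $M_{\nu,m}$, for some exceptional $\varphi$ with $\nu\le n$. Vanishing on a given free plane imposes $2\nu m$ complex conditions, as one sees already on $1\otimes M_m$. Planes have $2(\nu m-2)$ complex parameters. By Lemma 4, $\mathbf Z$ is constructible of complex codimension at least 4.

Let $x\in\mathbf B_0\setminus\mathbf Z$. Then $xv=0$ for some $v$ whose range $R$ has complex dimension $r$, with $0<r<n$. Write $ER=R\oplus S$ orthogonally, with $s=\dim_{\mathbb C}S\ge1$.

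Decompose the compression of $E$ to $S^\perp$ as $\bigoplus_i\varphi_i^{\oplus\mu_i}$, with pairwise inequivalent irreducible $\varphi_i:E\to M_{\nu_i}$. Thus $\sum\mu_i\nu_i=n-s$. The subspace $R$ reduces this compression. Say it contains $\alpha_i$ copies of $\varphi_i$. We claim that
$$\text{for each }i,\qquad\mu_i\le s\nu_i\quad\text{or}\quad\alpha_i\le1.\tag{5}$$

Suppose $\mu_i>s\nu_i$. Let $y\in M_{\nu_i}(E)$ have singular image under $\varphi_i^{(\nu_i)}$. Then $y$ maps a space of dimension $\mu_i$ into $S\otimes\mathbb C^{\nu_i}$, so $y$ is singular. Thus $\varphi_i$ is exceptional.

If also $\alpha_i\ge2$, take isometries $J_1,J_2:\mathbb C^{\nu_i}\to R$ onto two orthogonal copies of $\varphi_i$. They satisfy $J_h^*aP_R=\varphi_i(a)J_h^*$. So $J_1^*v$ and $J_2^*v$ lie in $\ker\varphi_i^{(m)}(x)$. They span a free plane because $\operatorname{ran}v=R$. This contradicts $x\notin\mathbf Z$ and proves (5).

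Given $S$ and the $\alpha_i$, the subspace $R$ ranges over a product of Grassmannians. By (5), its complex dimension is
$$\sum\alpha_i(\mu_i-\alpha_i)\le\sum s\nu_i\mu_i=s(n-s).$$
Letting $S$ vary, the relevant subspaces $R$ form a semialgebraic set of real dimension at most $4s(n-s)$.

Given $R$, the line $\mathbb Cv$ has $rm-1$ complex parameters. The equation $xv=0$ imposes $m(r+s)$ complex conditions. So the corresponding part of the constructible set $\mathbf B_0\setminus\mathbf Z$ has complex codimension at least
$$s(m-2n+2s)+1\ge3.$$
Now apply (F4). ∎

### 6.4 Proof of parts (2) and (3)

It suffices to show that the forms of nullity at least 2 have codimension at least 3 in $L$. Then $\{\lambda_q=\lambda_{q+1}\}$ has codimension at least 2. Its complement is nonempty and connected, and it is homotopy equivalent to $\mathcal H_q(E,m)$ by the homotopy (3).

Stratify these forms into manifolds of constant nullity. By (F3), the stratum through $x$ has codimension at least the rank of the restriction $L\to\mathrm{Herm}(\Pi)$, for any complex plane $\Pi\subseteq\ker x$.

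*Part (2).* By Lemma 5 we may assume $x\notin B_0$. Then every line in $\Pi$ is free. By Lemma 2(a), the image of $L$ contains every positive rank-one form on $\Pi$. The rank is therefore 4.

*Part (3).* Suppose the rank is at most 2. The image contains the identity, so it is diagonal in some orthonormal basis $v,w$ of $\Pi$. Then $w\perp\mathcal Ev$. But transitivity gives $\mathcal Ev=V$, a contradiction.

*The lower bound.* Let $E$ consist of the matrices
$$\begin{pmatrix}\alpha&b^*\\c&\delta1_{n-1}\end{pmatrix},\qquad\alpha,\delta\in\mathbb C,\quad b,c\in\mathbb C^{n-1}.$$
This system is irreducible. A hermitian element of $M_m(E)$ has a principal submatrix $1_{n-1}\otimes\Delta$ obtained by deleting $m$ rows and columns. If $\Delta$ has $j$ negative eigenvalues, interlacing gives
$$j(n-1)\le q\le j(n-1)+m.$$
For $m\le n-3$ the value $q=m+1$ is not attained. ∎

## 7. Proof of Theorem D

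Let $A=C^*_{\rm env}(E)$. The group $K_0(E)$ is the Grothendieck group of homotopy classes of hermitian matrices over $E$ that are invertible over $A$, stabilized by $x\mapsto x\oplus1$. The group $K_1(E)$ is defined in the same way without the word "hermitian". For $E=A$ these are the usual K-groups [3].

Let $\mathcal A$ be the dense $*$-algebra generated by $E$. We use Higman's linearization trick [12]. Every element of $M_m(\mathcal A)$ can be written as $-uT^{-1}w$, where $u,w,T$ are matrices over $E$ and $T$ is unitriangular. Indeed, for $b_i\in M_m(E)$, the product $b_1\cdots b_k$ is the upper right block of $T^{-1}$ when $T$ has superdiagonal $-b_1,\dots,-b_k$. Sums are handled by direct sums.

For hermitian $a$, write $a/2=-uT^{-1}w$. Then
$$a=-y\Delta^{-1}y^*,\qquad y=(u\ \ w^*),\qquad\Delta=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}.\tag{6}$$
Here $\Delta$ is a hermitian matrix over $E$ that is invertible over $A$.

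**Surjectivity on $K_0$.** By density, any hermitian invertible matrix over $A$ is homotopic to one, $a$, over $\mathcal A$. With (6), the path
$$\begin{pmatrix}(1-t^2)a&ty\\ty^*&\Delta\end{pmatrix}$$
has constant Schur complement $a$, so it stays invertible. It joins $a\oplus\Delta$ to a matrix $z$ over $E$. Hence $[a]=[z]-[\Delta]$ is in the image.

**Injectivity on $K_0$.** Suppose $[x]-[x']$ maps to zero. After adding identity blocks and a common summand, $x$ and $x'$ become homotopic over $A$. By the previous paragraph we may take that summand over $E$. So assume $x$ and $x'$ are themselves homotopic over $A$.

Choose a polygonal path of hermitian invertibles with vertices $x=a_0,\dots,a_k=x'$ over $\mathcal A$. Use (6) to write $a_i-a_{i-1}=-y_i\Delta_i^{-1}y_i^*$. Put $\Delta=\bigoplus\Delta_i$ and $y(\mathbf t)=(\sqrt{t_1}\,y_1,\dots,\sqrt{t_k}\,y_k)$. The matrix
$$\begin{pmatrix}x&y(\mathbf t)\\y(\mathbf t)^*&\Delta\end{pmatrix}$$
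has entries in $E$ and Schur complement $x+\sum t_i(a_i-a_{i-1})$. It stays invertible as we raise $t_1,\dots,t_k$ successively from 0 to 1.

With $y=y(1,\dots,1)$, continue along
$$\begin{pmatrix}x'+t^2(x-x')&ty\\ty^*&\Delta\end{pmatrix},\qquad t\text{ from }1\text{ to }0.$$
This path has entries in $E$ and constant Schur complement $x'$. Thus $x\oplus\Delta$ and $x'\oplus\Delta$ are homotopic over $E$, and $[x]=[x']$ in $K_0(E)$.

For $K_1$, use the same paths with $(u,T,w)$ in place of $(y,\Delta,y^*)$. ∎

**Remark.** Theorem C, unlike Theorem D, does not extend to all finite-dimensional envelopes. The system $\{a\in\mathbb C^4:a_1+a_3=a_2+a_4\}$ of [2] has envelope $\mathbb C^4$. At no matrix size can $a_1,a_3$ be positive definite while $a_2,a_4$ are negative definite.

## References

1. W. D. van Suijlekom, *K-theoretic invariants of the Toeplitz operator system and its dual, and of all graph operator systems*, arXiv:2609.40028.
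2. W. D. van Suijlekom, *K-theoretic invariants of four three-dimensional operator systems*, arXiv:2609.40029.
3. W. D. van Suijlekom, *A generalization of K-theory to operator systems*, arXiv:2409.02773; *Higher K-groups for operator systems*, arXiv:2411.02981.
4. R. Brockett, *Some geometric questions in the theory of linear systems*, IEEE Trans. Automat. Control 21 (1976), 449–455.
5. G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979), 39–72.
6. I. Klep and J. Volčič, *Free loci of matrix pencils and domains of noncommutative rational functions*, arXiv:1512.02648.
7. J. W. Helton, I. Klep and J. Volčič, *Geometry of free loci and factorization of noncommutative polynomials*, arXiv:1708.05378.
8. M. Verhoeven, *Spectral truncations of SU(2) and the spectral localizer*, arXiv:2610.19791.
9. A. Agrachev, *On the space of symmetric operators with multiple ground states*, arXiv:1107.3010.
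10. A. Borel and A. Haefliger, *La classe d'homologie fondamentale d'un espace analytique*, Bull. Soc. Math. France 89 (1961), 461–513.
11. D. E. Evans and R. Høegh-Krohn, *Spectral properties of positive maps on C\*-algebras*, J. London Math. Soc. (2) 17 (1978), 345–355.
12. G. Higman, *The units of group-rings*, Proc. London Math. Soc. (2) 46 (1940), 231–248.
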